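# Two-dimensional algebras from cubic rings: a short proof of the Kaygorodov–Volkov theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional nonassociative algebra is equivalent to a three-dimensional commutative associative unital algebra with two linear forms taking the value 1 at the unit. Over an algebraically closed field there are four such rings, and their automorphisms give the classification of two-dimensional algebras. One closed subset of $k^7$ attached to each algebra then yields all degenerations and non-degenerations. We obtain short proofs of the three main theorems of Kaygorodov and Volkov, in their corrected form and in every characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Let $\mathcal A_2\cong k^8$ be the space of bilinear products $*$ on $V=ke_1\oplus ke_2$. Its orbits under $G=GL(V)$ are the isomorphism classes of two-dimensional algebras. We write $A\to B$, and say that $A$ *degenerates* to $B$, if $B$ lies in the Zariski closure of the orbit of $A$. A degeneration is *proper* if $A\not\cong B$. A proper degeneration is *primary* if it is not a composite of two proper ones.

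### Previous work

Petersson [P] classified two-dimensional algebras over any field, in coordinate-free terms. Anan'in and Mironov [AM] described their moduli in characteristic other than 2 and 3. Lists of multiplication tables were given by Goze and Remm [GR] and by Ahmed, Bekbaev and Rakhimov [ABR]. The latter approach, updated in [B], normalizes structure constants on five invariant subsets and treats characteristics 2 and 3 separately.

Kaygorodov and Volkov [KV] gave one list for all characteristics, determined all degenerations, and found the closures of the infinite series in the list. These are Theorems A, B and C below. We follow their corrected version, which adds the family $\mathbf D_4$. Their classification treats five classes defined by idempotents and square-zero elements. Their proofs of B and C, the only ones I know, rest on four tables. These contain 45 parametrized changes of basis and 26 rows of separating sets, and most of their verification is left to the reader.

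The binary cubic $z\wedge(z*z)$ is a familiar tool. Rausch de Traubenberg and Slupinski [RS] split a commutative product into this cubic and a trace form, in characteristic other than 2 and 3. They also note the relevance of cubic rings. The four root patterns of the cubic are used in [EK] and [BV] to study three-dimensional unital algebras in characteristic zero. The orbit closures in [BV] are found by estimates on sequences of base changes.

### What is new

The statements A, B and C belong to [KV]. The proofs are new, and they use no earlier result on two-dimensional algebras.

1. Proposition 1 identifies two-dimensional algebras with cubic rings carrying two linear forms. It builds on the normal form for cubic rings of Delone–Faddeev [DF] and Gan–Gross–Savin [GGS], and it involves no division. The classification becomes four normal forms with explicit isomorphisms (Theorem 2).
2. Theorem 4 gives a single necessary and sufficient criterion for degeneration. It replaces both the table of parametrized bases and the table of separating sets for Theorem B.
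3. The closure of each series is the union of the orbits through a linear space or, in one case, a quadric. Using Borel-stable sets for upper bounds is standard [S, KV]. Here the sets are irreducible and give the closures exactly, so no degenerations need to be constructed.

### The statements

We record the mixed products of an algebra by two vectors $u,v\in k^2$:
$$e_1*e_2=v_2e_1+u_1e_2,\qquad e_2*e_1=v_1e_1+u_2e_2.\tag{1}$$
Put
$$|u|=u_1+u_2,\qquad \mathbf 1=(1,1),\qquad \omega=(1,-1),\qquad \hat\alpha=(\alpha,1-\alpha),\qquad u^\dagger=\frac{u}{|u|-1}.$$
The map $u\mapsto u^\dagger$ is an involution of the set $\{|u|\ne1\}$, because $|u^\dagger|-1=1/(|u|-1)$.

Table 1 is Table 1 of [KV] in this notation. Its last column is explained in §3.

**Table 1.**

| Algebra | $e_1*e_1$ | $e_2*e_2$ | $u$ | $v$ | Normal form |
|---|---|---|---|---|---|
| $\mathbf A_1(\alpha)$ | $e_1+e_2$ | $0$ | $\hat\alpha$ | $0$ | $\mathrm{III}(\hat\alpha,0)$ |
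| $\mathbf A_2$ | $e_2$ | $0$ | $\omega$ | $0$ | $\mathrm{III}(\omega,0)$ |
| $\mathbf A_3$ | $e_2$ | $0$ | $0$ | $0$ | $\mathrm{III}(0,0)$ |
| $\mathbf A_4(\alpha)$ | $\alpha e_1+e_2$ | $0$ | $(\alpha,0)$ | $-\omega$ | $\mathrm{III}((\alpha,0),\omega)$ |
| $\mathbf B_1(\alpha)$ | $0$ | $0$ | $\omega$ | $\hat\alpha$ | $\mathrm{II}(\hat\alpha,\omega)$ |
| $\mathbf B_2(\alpha)$ | $0$ | $0$ | $0$ | $\hat\alpha$ | $\mathrm{II}(\hat\alpha,0)$ |
| $\mathbf B_3$ | $0$ | $0$ | $\omega$ | $0$ | $\mathrm{IV}(k\omega)$ |
| $\mathbf C(\alpha,\beta)$ | $e_2$ | $e_2$ | $\beta\omega$ | $\hat\alpha$ | $\mathrm{III}(\beta\omega,-\hat\alpha)$ |
| $\mathbf D_1(\alpha,\beta)$ | $e_1$ | $0$ | $\beta\omega$ | $\hat\alpha$ | $\mathrm I(-\beta\omega,\hat\alpha)$ |
| $\mathbf D_2(u)$ | $e_1$ | $0$ | $u$ | $0$ | $\mathrm{II}(u^\dagger,0)$ |
| $\mathbf D_3(u)$ | $e_1$ | $0$ | $u$ | $-\omega$ | $\mathrm{II}(u^\dagger,-\omega)$ |
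| $\mathbf D_4(\alpha,\beta)$ | $e_1$ | $0$ | $\hat\beta$ | $\hat\alpha$ | $\mathrm{II}(\hat\alpha,\hat\beta)$ |
| $\mathbf E_1(u,v)$ | $e_1$ | $e_2$ | $u$ | $v$ | $\mathrm I(u^\dagger,v^\dagger)$ |
| $\mathbf E_2(\alpha,u)$ | $e_1$ | $e_2$ | $u$ | $\hat\alpha$ | $\mathrm{II}(u^\dagger,\hat\alpha)$ |
| $\mathbf E_3(\alpha,\beta,\gamma)$ | $e_1$ | $e_2$ | $\hat\beta/\gamma$ | $\gamma\hat\alpha$ | $\mathrm I(u^\dagger,v^\dagger)$ |
| $\mathbf E_4$ | $e_1$ | $e_2$ | $(1,0)$ | $(0,1)$ | $\mathrm{IV}(k^2)$ |
| $\mathbf E_5(\alpha)$ | $e_1$ | $e_2$ | $\hat\alpha$ | $\hat\alpha$ | $\mathrm{IV}(k\hat\alpha)$ |

In $\mathbf D_2,\mathbf D_3,\mathbf E_2$ we require $|u|\neq1$, and in $\mathbf E_3$ we require $\gamma\ne0,1$. In $\mathbf E_1$ we require that none of $|u|$, $|v|$, $|u||v|$ equals 1, and we put
$$w=\frac{\big(u_1v_1-(u_2-1)(v_2-1),\ \ u_2v_2-(u_1-1)(v_1-1)\big)}{|u||v|-1}.$$
In [KV] this algebra is $\mathbf E_1(v_2,u_1,v_1,u_2)$, and $u,v,w$ are called $\mathcal C_1,\mathcal C_2,\mathcal C_3$. We write $0$ for the algebra with zero product.

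**Theorem A.** *Every two-dimensional algebra other than $0$ is isomorphic to an entry of Table 1. The isomorphisms between distinct entries are exactly*
$$\mathbf A_4(\alpha)\cong\mathbf A_4(-\alpha),\qquad \mathbf C(\alpha,\beta)\cong\mathbf C(\alpha,-\beta),$$
$$\mathbf D_1(\alpha,\beta)\cong\mathbf D_1(1-\alpha+\beta,\beta),\qquad \mathbf E_3(\alpha,\beta,\gamma)\cong\mathbf E_3(\beta,\alpha,1/\gamma),$$
*and those between algebras $\mathbf E_1$ whose triples $(u,v,w)$ differ by a permutation.*

The parameter sets in [KV] are sets of representatives for these identifications.

**Theorem B.** *The primary degenerations are exactly the following, and every proper degeneration is a composite of them:*
$$\begin{array}{ll}
\mathbf E_1(u,v)\to\mathbf D_2(u),\ \mathbf D_2(v),\ \mathbf D_2(w); & \mathbf C(\alpha,\beta)\to\mathbf A_1(\alpha);\\
\mathbf E_3(\alpha,\beta,\gamma)\to\mathbf D_2(\hat\beta/\gamma),\ \mathbf D_2(\gamma\hat\alpha),\ \mathbf B_2(\delta); & \mathbf A_4(\alpha)\to\mathbf A_2;\\
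\mathbf D_1(\alpha,\beta)\to\mathbf D_2(\beta\omega),\ \mathbf B_2(\alpha),\ \mathbf B_2(1-\alpha+\beta);\quad & \mathbf A_1(\alpha)\to\mathbf A_3,\ \mathbf E_5(\alpha);\\
\mathbf E_2(\alpha,u)\to\mathbf D_2(u),\ \mathbf A_1(\alpha); & \mathbf A_2\to\mathbf A_3,\ \mathbf B_3;\\
\mathbf D_3(u)\to\mathbf D_2(u),\ \mathbf A_2; & \mathbf B_2(\alpha),\ \mathbf D_2(u)\to\mathbf A_3;\\
\mathbf D_4(\alpha,\beta)\to\mathbf B_2(\alpha),\ \mathbf A_1(\beta); & \mathbf E_4\to\mathbf B_3,\ \mathbf E_5(\alpha)\ \text{ for all }\alpha;\\
\mathbf B_1(\alpha)\to\mathbf B_2(\alpha),\ \mathbf A_2; & \mathbf A_3,\ \mathbf B_3,\ \mathbf E_5(\alpha)\to0.
\end{array}$$
*Here $\delta=(1-\beta-(1-\alpha)\gamma)/(1-\gamma)$.*

This is Figure 1 of [KV]. For the last statement, a name without parameters denotes the union of the orbits in that series, and a bar denotes the closure of a series or orbit. The subseries of $\mathbf D_2,\mathbf D_3$ with $|u|=0$ are called $\mathbf D_2',\mathbf D_3'$.

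**Theorem C.** *The closures of the series are given by the first two columns of Table 2.*

**Table 2.** The third column is used in §5.

| $X$ | $\overline X\setminus X$ | Equations of $W_X$, besides $c=0$ |
|---|---|---|
| $\mathbf E_5$ | $\overline{\mathbf B_3}$ | $d=a=b=0,\ v=0$ |
| $\mathbf A_1$ | $\overline{\mathbf A_2}\cup\overline{\mathbf E_5}$ | $d=a=0,\ v=0$ |
| $\mathbf A_4$ | $\overline{\mathbf A_1}\cup\overline{\mathbf E_4}$ | $d=a=0,\ \lvert v\rvert=0$ |
| $\mathbf C$ | $\overline{\mathbf A_4}$ | $d=a=0$ |
| $\mathbf B_2$ | $\overline{\mathbf A_2}$ | $d=0,\ v=0,\ \lvert u\rvert=a$ |
| $\mathbf D_2'$ | $\overline{\mathbf A_2}$ | $d=0,\ v=0,\ \lvert u\rvert=0$ |
| $\mathbf D_2$ | $\overline{\mathbf A_1}\cup\overline{\mathbf B_2}$ | $d=0,\ v=0$ |
| $\mathbf B_1$ | $\overline{\mathbf A_4(0)}\cup\overline{\mathbf B_2}$ | $d=0,\ \lvert v\rvert=0,\ \lvert u\rvert=a$ |
| $\mathbf D_3'$ | $\overline{\mathbf A_4(0)}\cup\overline{\mathbf D_2'}$ | $d=0,\ \lvert v\rvert=0,\ \lvert u\rvert=0$ |
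| $\mathbf D_3$ | $\overline{\mathbf A_4}\cup\overline{\mathbf B_1}\cup\overline{\mathbf D_2}$ | $d=0,\ \lvert v\rvert=0$ |
| $\mathbf D_4$ | $\overline{\mathbf A_4}\cup\overline{\mathbf B_1}$ | $d=0,\ a(\lvert u\rvert-a)+b\lvert v\rvert=0$ |
| $\mathbf E_2$ | $\overline{\mathbf C}\cup\overline{\mathbf D_3}\cup\overline{\mathbf D_4}$ | $d=0$ |
| $\mathbf D_1$ | $\overline{\mathbf B_1}\cup\overline{\mathbf D_3'}$ | $\lvert v\rvert=0,\ \lvert u\rvert=a$ |
| $\mathbf E_3$ | $\overline{\mathbf D_1}\cup\overline{\mathbf D_3}\cup\overline{\mathbf D_4}$ | $\lvert v\rvert=d$ |
| $\mathbf E_1$ | $\overline{\mathbf E_2}\cup\overline{\mathbf E_3}$ | none |

Expanding the second column recursively gives Table 4 of [KV]. There the series also contain excluded parameter values, such as $\mathbf D_2(u)$ with $|u|=1$. These are limits of allowed values, so the closures are the same.

## 2. Algebras and cubic rings

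A *cubic ring* is a commutative associative unital $k$-algebra $R$ of dimension 3. A *pair* $(R,\phi)$ is a cubic ring together with a linear map $\phi=(\lambda,\rho):R\to k^2$ such that $\phi(1)=\mathbf 1$. The map $\phi$ need not be multiplicative. An isomorphism of pairs is a $k$-algebra isomorphism that respects $\phi$.

A pair defines a two-dimensional algebra $A(R,\phi)$ on the space $R/k$ by
$$\boxed{\ x*y=\lambda(x)y+\rho(y)x-xy \pmod k.\ }$$
This is well defined: modulo $k$ it equals $-(x-\lambda(x))(y-\rho(y))$, which does not change when scalars are added to $x$ and $y$.

**Proposition 1.** *Every two-dimensional algebra is isomorphic to some $A(R,\phi)$. Every isomorphism $A(R,\phi)\to A(R',\phi')$ is induced by a unique isomorphism of pairs.*

*Proof.* Take a pair and a basis $e_1,e_2$ of $R/k$. There are unique lifts $x,y\in R$ with $xy\in k$. Indeed, if arbitrary lifts satisfy $x_0y_0\equiv\alpha x_0+\beta y_0 \pmod k$, the required ones are $x=x_0-\beta$ and $y=y_0-\alpha$. Write
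$$x^2=ax+by+l',\qquad xy=l,\qquad y^2=cx+dy+l''.$$
A commutative unital table of this form is associative if and only if $(x^2)y=x(xy)$ and $x(y^2)=(xy)y$. Expanding shows that these hold exactly when $l=bc$, $l'=-bd$ and $l''=-ac$. So the possible tables are
$$x^2=ax+by-bd,\qquad xy=bc,\qquad y^2=cx+dy-ac,\tag{2}$$
with $a,b,c,d$ arbitrary. This is the normal form of [DF, GGS].

The vectors $u=\phi(x)$ and $v=\phi(y)$ are also arbitrary. The mixed products in $A(R,\phi)$ are given by (1), and
$$e_1*e_1=(|u|-a)e_1-be_2,\qquad e_2*e_2=-ce_1+(|v|-d)e_2.\tag{3}$$
By (1) and (3), $(a,b,c,d,u,v)$ is a system of linear coordinates on $\mathcal A_2$. This proves the first assertion.

An isomorphism of algebras takes a basis to a basis with the same coordinates. The linear map $1,x,y\mapsto1,x',y'$ between the corresponding lifts is therefore an isomorphism of pairs. It is the only possible one, because the lifts are unique. ∎

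## 3. The classification

A cubic ring is a product of local rings with residue field $k$. A local one of dimension 2 is $k[T]/(T^2)$. In a local one of dimension 3, the maximal ideal either is principal or has square zero. Hence there are four cubic rings. Each has a *standard basis* $1,x,y$ with $xy=0$, as follows. Here $s\in k^\times$ and $t\in k$.

| Type | $R$ | $x^2$ | $y^2$ | Automorphisms |
|---|---|---|---|---|
| I | $k\times k\times k$ | $x$ | $y$ | permutations of $x,\ y,\ 1-x-y$ |
| II | $k\times k[T]/(T^2)$ | $x$ | $0$ | $x\mapsto x,\ y\mapsto sy$ |
| III | $k[T]/(T^3)$ | $y$ | $0$ | $x\mapsto sx+ty,\ y\mapsto s^2y$ |
| IV | $k[x,y]/(x,y)^2$ | $0$ | $0$ | $GL(kx+ky)$ |

For $p,q\in k^2$, let $\mathrm I(p,q),\dots,\mathrm{IV}(p,q)$ be the algebras given by these rings with $\phi(x)=p$ and $\phi(y)=q$. Proposition 1 and the last column give the classification at once.

**Theorem 2.** *Every two-dimensional algebra has exactly one of the four types. Within each type, the following is a complete isomorphism invariant:*

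- *for $\mathrm I(p,q)$, the unordered triple $p,q,r$, where $r=\mathbf 1-p-q$;*
- *for $\mathrm{II}(p,q)$, the vector $p$ together with the subspace $kq$;*
- *for $\mathrm{III}(p,q)$, the class of $(p,q)$ under $(p,q)\sim(sp+tq,s^2q)$;*
- *for $\mathrm{IV}(p,q)$, the subspace $U=kp+kq$.*

We also write $\mathrm{IV}(U)$ for the last algebra. By Proposition 1, the automorphism group of $A(R,\phi)$ is the stabilizer of $\phi$ in the group listed above.

It remains to match Theorem 2 with the names in Table 1. By (2), a point of $\mathcal A_2$ with $c=0$ has the following normal form:
$$\begin{array}{lll}
\text{condition} & \text{standard basis} & \text{normal form}\\ \hline
b=0,\ ad\ne0 & x/a,\ y/d & \mathrm I(u/a,\,v/d)\\
a=b=0,\ d\neq0\quad & y/d,\ x & \mathrm{II}(v/d,\,u)\\
d=0,\ a\ne0 & x^2/a^2,\ y & \mathrm{II}\big((au+bv)/a^2,\,v\big)\\
a=d=0,\ b\ne0 & x,\ by & \mathrm{III}(u,\,bv)\\
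a=b=d=0 & x,\ y & \mathrm{IV}(u,\,v)
\end{array}\tag{4}$$
By (3), every entry of Table 1 has $c=0$. The entries $\mathbf A_i$ and $\mathbf C$ have $a=d=0$ and $b=-1$, and all others have $b=0$. Applying (4) gives the last column of Table 1.

*Proof of Theorem A.* We use two facts. Each subspace of $k^2$ of dimension at most 1 is spanned by exactly one of the vectors $0,\omega,\hat\alpha$. Each $p\in k^2$ is uniquely of the form $\hat\alpha$ if $|p|=1$, and uniquely of the form $u^\dagger$ otherwise.

*Type IV.* The subspaces $0$, $k\omega$, $k\hat\alpha$, $k^2$ give $0$, $\mathbf B_3$, $\mathbf E_5(\alpha)$, $\mathbf E_4$.

*Type II.* The possibilities for $p$ and $kq$ give
$$\begin{array}{c|ccc}
 & kq=0 & kq=k\omega & kq=k\hat\beta\\ \hline
p=\hat\alpha & \mathbf B_2(\alpha) & \mathbf B_1(\alpha) & \mathbf D_4(\alpha,\beta)\\
p=u^\dagger & \mathbf D_2(u) & \mathbf D_3(u) & \mathbf E_2(\beta,u)
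\end{array}\tag{5}$$

*Type III.* If $q=0$, the invariant is $kp$, and we get $\mathbf A_3,\mathbf A_2,\mathbf A_1(\alpha)$. Otherwise scale $q$ to $\omega$ or $-\hat\alpha$. This determines $s$ up to sign, so the remaining invariant is $p$ modulo $kq$, up to sign. We get $\mathbf A_4(\pm\alpha)$ and $\mathbf C(\alpha,\pm\beta)$.

*Type I.* Since $|p|+|q|+|r|=2$, at most two of these three numbers equal 1. If two do, the third is 0, and the triple is $-\beta\omega,\ \hat\alpha,\ \widehat{1-\alpha+\beta}$. This is $\mathbf D_1(\alpha,\beta)$, and the only freedom is to exchange the last two vectors.

Otherwise order the triple so that $p=u^\dagger=u/a$ and $q=v^\dagger=v/d$, where $a=|u|-1$ and $d=|v|-1$. Then
$$|r|-1=-\frac{|u||v|-1}{ad}.$$
If $|u||v|=1$, then $u=\hat\beta/\gamma$ and $v=\gamma\hat\alpha$ for unique $\alpha,\beta$ and $\gamma\ne0,1$. This is $\mathbf E_3(\alpha,\beta,\gamma)$, and the only freedom is to exchange $p$ and $q$. Here $r=\hat\delta$, with $\delta$ as in Theorem B.

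If $|u||v|\ne1$, we have $\mathbf E_1(u,v)$, and
$$r^\dagger=\frac{du+av-ad\,\mathbf 1}{|u||v|-1}=w,$$
because $du_i+av_i-ad=u_iv_i-(a-u_i)(d-v_i)$. So permuting $p,q,r$ amounts to permuting $u,v,w$. ∎

## 4. Degenerations

Let $A=A(R,\phi)$. For $z\in R$, let $\chi_z(T)$ be the characteristic polynomial of multiplication by $z$ on $R$. Identify a monic cubic with its three lower coefficients, and put
$$m(z)=\big(\chi_z,\ \phi(z),\ \phi(z^2)\big)\in k^7,\qquad M(A)=m(R).$$
By Proposition 1, $M(A)$ depends only on the isomorphism class of $A$.

**Lemma 3.** *The set $M(A)$ is Zariski closed.*

*Proof.* Let $J$ be the largest nilpotent ideal of $R$ contained in $\ker\phi$. Adding an element of $J$ to $z$ does not change $m(z)$. Hence $M(A)=m(R_0)$, where $R_0$ is a vector space complement of $J$.

Suppose $m(z)=0$. Then $z$ is nilpotent and $\phi$ vanishes on $kz+kz^2$. In each of the four rings this subspace is an ideal when $z$ is nilpotent, so $z\in J$.

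Thus the components of $m$ are homogeneous polynomials of positive degree whose only common zero on $R_0$ is the origin. We now use Hilbert's classical argument. By the Nullstellensatz, the ideal they generate contains all forms of degree at least some $n$. By induction on degree, the monomials of degree less than $n$ span $k[R_0]$ over the subalgebra they generate. So $m|_{R_0}$ is a finite morphism, and its image is closed. ∎

For $z\in R$, let $A_z$ be the algebra of the pair
$$\big(k[T]/(\chi_z),\ \ f\mapsto\phi(f(z))\big).$$
Its multiplication table in the basis $T,T^2$ is a polynomial function of $m(z)$. If $z$ generates $R$, then $A_z\cong A$. Rings of types I, II and III have a generator, and their generators form a dense open set, defined by $1\wedge z\wedge z^2\neq0$.

To handle type IV, put
$$N(A)=\{p\in k^2:(T^3,p,0)\in M(A)\}=\{\phi(z): z\text{ nilpotent},\ \phi(z^2)=0\}.$$
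The standard bases give its values:

| $A$ | $\mathrm I(p,q)$ | $\mathrm{II}(p,q)$ | $\mathrm{III}(p,q),\ q\ne0$ | $\mathrm{III}(p,0)$ | $\mathrm{IV}(U)$ |
|---|---|---|---|---|---|
| $N(A)$ | $0$ | $kq$ | $kq$ | $kp$ | $U$ |

**Theorem 4.** *Up to isomorphism, the degenerations of $A=A(R,\phi)$ are exactly:*

1. *the algebras $\mathrm{IV}(U)$ with $U\subseteq N(A)$;*
2. *if $A$ is not of type IV, the algebras $A_z$ with $z\in R$.*

*Proof.* Suppose $A\to B$. Formula (2) attaches a pair with a basis $1,x,y$ to every point of $\mathcal A_2$. For fixed scalars $t_0,t_1,t_2$, the value $m(t_0+t_1x+t_2y)$ is a polynomial map $\mathcal A_2\to k^7$. It sends the orbit of $A$ into the closed set $M(A)$, so it sends $B$ there too. Hence
$$M(B)\subseteq M(A).$$
If $B=\mathrm{IV}(U)$, this gives $U=N(B)\subseteq N(A)$. Otherwise the ring of $B$ has a generator $z'$, and $m(z')=m(z)$ for some $z\in R$. Then $B\cong B_{z'}=A_z$. In this case $A$ is not of type IV, since type IV is the closed set $a=b=c=d=0$.

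For the converse, first let $A=\mathrm{IV}(U)$. Then $\mathrm{IV}(p,q)\cong A$ for a dense set of $(p,q)\in U^2$, so $A\to\mathrm{IV}(p,q)$ for all $p,q\in U$.

If $A$ has another type, then $A_z\cong A$ for a dense set of $z$, so $A\to A_z$ for all $z$. In particular $A\to\mathrm{III}(p,0)$ for each $p\in N(A)$. Letting $b$ tend to 0 in the fourth line of (4) gives $\mathrm{III}(p,0)\to\mathrm{IV}(kp)$. Since $\dim N(A)\le1$, this covers every $U\subseteq N(A)$. ∎

*Proof of Theorem B.* We compute $A_z$ when $z$ does not generate $R$. Such a $z$ satisfies a quadratic equation, and the class of $A_z$ is unchanged by $z\mapsto sz+t$ with $s\ne0$. We may therefore assume that $z^2=0$, or that $z$ is an idempotent with $\dim Rz=1$ (replace $z$ by $1-z$ if necessary).

- If $z^2=0$, then $\chi_z=T^3$ and $A_z=\mathrm{III}(\phi(z),0)$. These elements are $0$ in type I, and the multiples of $y$ in types II and III.
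- If $z$ is an idempotent with $\dim Rz=1$, then $\chi_z=T^2(T-1)$. The standard basis $1,\ T^2,\ T-T^2$ shows that $A_z\cong\mathrm{II}(\phi(z),0)$. These elements are $x,y,1-x-y$ in type I and $x$ in type II. Type III has none.

By Theorem 4 and the table of $N(A)$, the degeneration order is therefore generated by the following rules, in which zero vectors are allowed:
$$\begin{aligned}
\mathrm I(p,q)&\to\mathrm{II}(p,0),\ \mathrm{II}(q,0),\ \mathrm{II}(r,0),\\
\mathrm{II}(p,q)&\to\mathrm{II}(p,0),\ \mathrm{III}(q,0),\\
\mathrm{III}(p,q)&\to\mathrm{III}(q,0),\\
\mathrm{III}(p,0)&\to\mathrm{IV}(kp),\\
\mathrm{IV}(U)&\to\mathrm{IV}(U')\quad\text{for }U'\text{ of codimension 1 in }U.
\end{aligned}$$
Substitute the last column of Table 1 and the values of $r$ found in §3, and omit arrows from an algebra to itself. The result is the list in Theorem B.

Finally, give level 0 to the zero algebra, level 1 to $\mathbf A_3,\mathbf B_3,\mathbf E_5$, level 2 to $\mathbf A_1,\mathbf A_2,\mathbf B_2,\mathbf D_2,\mathbf E_4$, and level 3 to the rest. Each listed arrow lowers the level by exactly one. So none is a composite of others, and all are primary. ∎

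## 5. Closures of the series

*Proof of Theorem C.* Let $W_X\subset\mathcal A_2$ be the set defined in Table 2, in the coordinates (1) and (3). We show that $\overline X=GW_X$.

**Step 1: $GW_X$ is closed and irreducible.** Each $W_X$ is a linear space, except that $W_{\mathbf D_4}$ is a quadric $\xi_1\xi_2+\xi_3\xi_4=0$ in independent linear forms $\xi_i$. So $W_X$ is irreducible, and so is $GW_X$.

Changes of basis that preserve the line $ke_2$ are generated by the scalings $(se_1,s'e_2)$ and the shears $(e_1+te_2,e_2)$. When $c=0$, the new lifts are $(sx,s'y)$ and $(x+t(y-d),\,y)$ respectively. By (2), $c$ stays zero and $(a,b,d,u,v)$ becomes
$$(sa,\ s^2b/s',\ s'd,\ su,\ s'v)\qquad\text{or}\qquad\big(a-2td,\ \ b-ta+t^2d,\ \ d,\ \ u+t(v-d\mathbf 1),\ \ v\big).\tag{6}$$
In particular, a shear adds $t|v|$ to $|u|-a$. These substitutions preserve every $W_X$.

Consider the pairs (product, line $L$) such that the product lies in $W_X$ when written in a basis whose second vector spans $L$. This condition is independent of the basis chosen, so it defines a closed subset of $\mathcal A_2\times\mathbb P^1$. Its projection $GW_X$ is closed because $\mathbb P^1$ is complete.

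**Step 2: the algebras in $W_X$.** We read them from (4), in three cases.

*(i) Points with $a=d=0$.* These give $\mathrm{III}(u,bv)$ for $b\neq0$ and $\mathrm{IV}(u,v)$ for $b=0$.

| $X$ | Remaining equations | Algebras obtained |
|---|---|---|
| $\mathbf E_5$ | $b=0,\ v=0$ | $\mathbf E_5,\mathbf B_3,0$ |
| $\mathbf B_2,\mathbf D_2'$ | $v=0,\ \lvert u\rvert=0$ | $\mathbf A_2,\mathbf A_3,\mathbf B_3,0$, which form $\overline{\mathbf A_2}$ |
| $\mathbf B_1,\mathbf D_3',\mathbf D_1$ | $\lvert u\rvert=\lvert v\rvert=0$ | $\mathbf A_4(0)$ and $\overline{\mathbf A_2}$, which form $\overline{\mathbf A_4(0)}$ |
| $\mathbf A_1,\mathbf D_2$ | $v=0$ | $\mathbf A_1$, $\mathbf E_5$ and $\overline{\mathbf A_2}$ |
| $\mathbf A_4,\mathbf D_3,\mathbf E_3$ | $\lvert v\rvert=0$ | all of types III and IV except $\mathbf C$ |
| $\mathbf D_4$ | $b\lvert v\rvert=0$ | all of types III and IV except $\mathbf C$ |
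| $\mathbf C,\mathbf E_2,\mathbf E_1$ | none | all of types III and IV |

*(ii) Points with $d=0$ and $a\ne0$.* These occur from the fifth row of Table 2 onward. They give $\mathrm{II}(p,q)$ with $p=(au+bv)/a^2$ and $q=v$. The equations of $W_X$ become exactly the following conditions:

- $q=0$ for $\mathbf B_2,\mathbf D_2',\mathbf D_2$, and $|q|=0$ for $\mathbf B_1,\mathbf D_3',\mathbf D_3,\mathbf D_1,\mathbf E_3$;
- $|p|=1$ for $\mathbf B_2,\mathbf B_1,\mathbf D_4,\mathbf D_1$, and $|p|=0$ for $\mathbf D_2',\mathbf D_3'$.

In (5), $q=0$ selects the first column and $|q|=0$ selects the first two columns. The condition $|p|=1$ selects the first row, and $|p|=0$ selects the entries of the second row with $|u|=0$.

*(iii) Points with $d\ne0$.* These occur only in the last three rows of Table 2. By (6), a shear makes $b=0$. We then get $\mathrm I(u/a,v/d)$ if $a\neq0$, and $\mathrm{II}(v/d,u)$ if $a=0$.

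- For $X=\mathbf D_1$ we have $|v|=0$ and $|u|=a$. The algebras obtained are $\mathbf D_1$ in type I, and $\mathbf D_2',\mathbf D_3'$ in type II.
- For $X=\mathbf E_3$ we have $|v/d|=1$. The algebras obtained are $\mathbf E_3,\mathbf D_1$ in type I, and $\mathbf B_2,\mathbf B_1,\mathbf D_4$ in type II.
- For $X=\mathbf E_1$ we obtain all algebras of types I and II.

**Step 3: conclusion.** Proceed down Table 2, assuming the earlier rows. Combining (i)–(iii) shows that $GW_X$ is the disjoint union of $X$ and the closed set in the second column. So $X$ is a nonempty open subset of the irreducible closed set $GW_X$, and $\overline X=GW_X$. ∎
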